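# A strip and a triangle: a short proof of the Huybrechs–Kuijlaars–Lejon theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huybrechs, Kuijlaars and Lejon determined when the zeros of polynomials orthogonal with respect to $e^{-nV}$ accumulate on a single arc, for $V=-iz^3/3+iKz$ and for $V=-iz^5/5$. We give short proofs of both theorems. In each case the limiting arcs lie in the zero set of a harmonic function that is strictly monotone along a family of straight segments. These are the vertical segments of a strip in the cubic case and the radial segments of a triangle in the quintic case.

## 1. Introduction

Let $V(z)=-iz^d/d+\cdots$ be a polynomial. Its real part tends to $+\infty$ along rays in the sectors
$$S_j=\{(2j-2)\pi/d<\arg z<(2j-1)\pi/d\},\qquad j=1,\dots,d.$$
Let $\mathcal T_{j,k}$ be the class of simple piecewise $C^1$ contours running from infinity in a closed subsector of $S_j$ to infinity in a closed subsector of $S_k$. For $\Gamma\in\mathcal T_{j,k}$, let $P_n\not\equiv0$ be a polynomial of degree at most $n$ with
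$$\int_\Gamma z^mP_n(z)e^{-nV(z)}\,dz=0,\qquad m=0,\dots,n-1.$$
These conditions depend only on the class of $\Gamma$. As in [HKL], the zeros *accumulate on* $\gamma$ if the normalized zero counting measures of $P_n$ converge weakly to a probability measure whose support is $\gamma$.

We prove the two main theorems of [HKL].

**Theorem 1.** *Let $V(z)=-iz^3/3+iKz$ with $K\in\mathbb R$, and take the class $\mathcal T_{2,1}$. The equation*
$$-3v\log(2v)+6v\log\bigl(\sqrt{4+2v}+2\bigr)+(2-2v)\sqrt{4+2v}=0\tag{1}$$
*has a unique solution $v^*>0$. Put $K^*=(v^*)^{1/3}-(v^*)^{-2/3}\approx1.00054$.*

*(a) If $K<K^*$, the zeros accumulate on one analytic arc.*

*(b) If $K=K^*$, they accumulate on one arc, which is not analytic at its intersection with the imaginary axis.*

*(c) If $K>K^*$, they accumulate on two disjoint arcs.*

**Theorem 2.** *Let $V(z)=-iz^5/5$. For each of the classes $\mathcal T_{3,1}$ and $\mathcal T_{4,5}$, the zeros accumulate on one analytic arc.*

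### Previous proofs

A general theorem of Gonchar and Rakhmanov [GR], stated in Section 2, reduces such questions to finding a contour with the S-property. The difficulty is to find this contour and determine its shape.

Deaño, Huybrechs and Kuijlaars [DHK] did so for $K=0$. They trapped a trajectory of a quadratic differential in a triangle by controlling the argument of the differential. Álvarez, Martínez Alonso and Medina [AMM] studied the cubic family by a combination of analytic and numerical methods.

In [HKL], parts (a) and (b) of Theorem 1 are proved from the global structure of the trajectories, including their directions at infinity. Part (c) is proved by exclusion, using the max–min existence theorem of Kuijlaars and Silva [KS]. For Theorem 2, a system in five unknowns is solved with a resultant, and a trajectory is trapped in a triangle by numerically computing the roots of a polynomial of degree eight. Its continuation is then located by Teichmüller's lemma in three cases. The details are given for $\mathcal T_{3,1}$.

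The cubic result was later extended to a complex parameter in [BDY] and [BBDY], again through [KS] and the critical graphs of quadratic differentials. I know of no other proof of Theorem 2.

### What is new

The theorems are those of [HKL]. What is new is the construction of the contours, which rests on two observations.

* **Cubic case.** The relevant quartic polynomial takes no negative values in the horizontal strip spanned by its zeros. This gives monotonicity in the vertical direction and produces the support as the graph of a function. One construction covers (a), (b) and (c).
* **Quintic case.** The homogeneity of $V$ gives the identity $\partial_r(r^{-5}u)=10r^{-6}g$, where $u$ is the function whose zero set we need and $g$ is the Green function of a segment. It yields the arc and shows that two straight rays complete the contour, for both classes at once.

We use no global theory of quadratic differentials, no existence theorem for S-curves, no resultants and no numerical computation. Beyond textbook facts, the only external result is the Gonchar–Rakhmanov theorem, which plays the same role here as in [HKL].

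## 2. A criterion

**Theorem GR** ([GR, Theorem 3]; for this setting see [KS, Theorem 2.4]). *Let $\Gamma\in\mathcal T_{j,k}$. Let $\mu$ be a probability measure of finite logarithmic energy whose support $\gamma\subset\Gamma$ is a finite union of compact analytic arcs, with $\mathbb C\setminus\gamma$ connected. Put*
$$W(z)=\operatorname{Re}V(z)-2\int\log|z-s|\,d\mu(s).$$
*Suppose that*

*(i) for some constant $\ell$, $W=\ell$ on $\gamma$ and $W\ge\ell$ on $\Gamma$;*

*(ii) $\partial W/\partial n_+=\partial W/\partial n_-$ at all but finitely many points of $\gamma$, where $n_\pm$ are the two unit normals.*

*Then the normalized zero counting measures of $P_n$ converge weakly to $\mu$.*

Condition (i) says that $\mu$ is the equilibrium measure of $\Gamma$ in the field $\operatorname{Re}V$ [ST, Theorem I.3.3]. Condition (ii) is the S-property. The next lemma is the standard way to verify both; compare [DHK, Section 4].

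Let $D$ be a polynomial that has, near infinity, a square root
$$F(z)=V'(z)-2/z+O(z^{-2}).\tag{2}$$
Let $\Gamma\in\mathcal T_{j,k}$, and let $\gamma\subset\Gamma$ be a union of disjoint compact piecewise analytic arcs whose endpoints are exactly the zeros of $D$ of odd order. Then $F$ continues analytically to $\mathbb C\setminus\gamma$, and its boundary values from the left and right of $\gamma$ satisfy $F_+=-F_-$. Write $F_+=F$ off $\gamma$. Fix $e\in\gamma$ and define, integrating along $\Gamma$,
$$w(z)=\operatorname{Re}\int_e^zF_+(s)\,ds,\qquad z\in\Gamma.$$

**Lemma 3.** *Suppose that*

*(A) $w=0$ on $\gamma$ and $w\ge0$ on $\Gamma$;*

*(B) the measure $d\mu=F_+(s)\,ds/(2\pi i)$ on $\gamma$, which is real by (A), has constant sign.*

*Then the zeros accumulate on $\gamma$, with limit distribution $\mu$.*

*Proof.* The function $F-V'$ is bounded and analytic off $\gamma$, vanishes at infinity, and has jump $2F_+$ across $\gamma$. Cauchy's formula gives
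$$F(z)=V'(z)-2\int\frac{d\mu(s)}{z-s}.$$
By (2), $\mu$ has total mass one, so by (B) it is a probability measure. Its density $|D|^{1/2}/(2\pi)$ with respect to arclength is bounded and has finitely many zeros. Hence $\mu$ has finite energy, its support is $\gamma$, and $W$ is continuous.

Off $\gamma$ we have $W_x-iW_y=F$. Thus $W-W(e)=w$ on $\Gamma$, and (A) gives (i). Since $F_+=-F_-$, the gradients of $W$ on the two sides of $\gamma$ are opposite. So are the normals, which gives (ii). Finally, finitely many disjoint arcs do not separate the plane, so Theorem GR applies. ∎

**Endpoints.** Near a zero $e$ of $D$ of order $m$, termwise integration gives $\int_e^z\sqrt D\,ds=\xi^{(m+2)/2}$ for a conformal coordinate $\xi$. The real part vanishes on $m+2$ rays in the $\xi$-plane. So an arc of this zero set that ends at $e$ is analytic up to $e$. Below we therefore only need to check analyticity away from the zeros of $D$.

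## 3. Proof of Theorem 1

Write $z=x+iy$. Define $a>0$ by $K=1/a-a^2$; the right side is a decreasing bijection from $(0,\infty)$ onto $\mathbb R$. For a parameter $t\ge a$, put
$$x_\pm=\sqrt{t^2+K\pm1/t},\qquad z_+=x_++it,\qquad z_-=x_--it.$$
Then $0\le x_-<x_+$, and $x_-=0$ exactly when $t=a$. Let
$$\begin{aligned}p(z)&=\bigl((z-it)^2-x_+^2\bigr)\bigl((z+it)^2-x_-^2\bigr)\\&=(z^2-K)^2-4iz+4t^4+4Kt^2-t^{-2}.\end{aligned}$$
The second form shows that $D=-p$ has a square root satisfying (2). The first shows that the zeros of $p$ lie on the edges of the strip $\Sigma=\{|y|\le t\}$.

### Step 1. Monotonicity in the strip

We claim that $p$ takes no negative values in $\Sigma$. We have
$$\operatorname{Im}p=4x\,\bigl[y(x^2-y^2-K)-1\bigr].\tag{3}$$
So if $p(z)$ is real, then $x=0$ or $x^2=y^2+K+1/y$. In the first case
$$p=\bigl((y-t)^2+x_+^2\bigr)\bigl((y+t)^2+x_-^2\bigr)\ge0.$$
In the second case, substitution gives
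$$p=(t^2-y^2)\Bigl(4(t^2+K)+4y^2+\frac1{t^2y^2}\Bigr),$$
which is nonnegative in $\Sigma$ because $t^2+K\ge1/t$. This proves the claim.

The principal square root $q=\sqrt p$ is therefore continuous on $\Sigma$ and analytic inside, with $\operatorname{Re}q>0$ except at the zeros of $p$. Put
$$u(z)=\operatorname{Im}\int_{z_+}^zq(s)\,ds\quad(z\in\Sigma),\qquad\Delta(t)=-u(z_-).$$
Then $u_y=\operatorname{Re}q$, so **$u$ is strictly increasing on every vertical segment of $\Sigma$.**

Since $p(-\bar z)=\overline{p(z)}$, the derivative $u_x=\operatorname{Im}q$ is odd in $x$, so $u$ is even in $x$. Moreover $u_x$ has the sign of $\operatorname{Im}p$, which by (3) equals $\pm4tx(x^2-x_\pm^2)$ on the edge $y=\pm t$. Hence
$$\begin{aligned}u(x+it)&\ge0,&&\text{with equality exactly when }|x|=x_+,\\u(x-it)&\le-\Delta(t),&&\text{with equality exactly when }|x|=x_-.\end{aligned}\tag{4}$$

### Step 2. Choice of $t$

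First let $t=a$, and write $b=x_+=\sqrt{2/a}$. Then $q=-i(z+ia)\sqrt{b^2-(z-ia)^2}$. Integrating from $-ia$ to $ia$ and then to $b+ia$, we get
$$\Delta(a)=\int_0^{2a}(2a-s)\sqrt{b^2+s^2}\,ds-\int_0^bx\sqrt{b^2-x^2}\,dx=b^3J(\sigma),$$
where $\sigma=2a/b=\sqrt{2a^3}$ and
$$\begin{aligned}J(\sigma)&=\int_0^\sigma(\sigma-s)\sqrt{1+s^2}\,ds-\frac13\\&=\frac{\sigma^2-2}{6}\sqrt{1+\sigma^2}+\frac\sigma2\log\bigl(\sigma+\sqrt{1+\sigma^2}\bigr).\end{aligned}$$
By the first form, $J$ increases strictly from $-1/3$ to $+\infty$. By the second, $12vJ(\sigma)/\sigma$ is the left side of (1) when $v=2/\sigma^2=a^{-3}$. So (1) has a unique positive solution. Since $K=v^{1/3}-v^{-2/3}$ increases with $v$, the number $\Delta(a)$ has the sign of $K^*-K$.

For general $t$, compute $\Delta(t)$ along the segment $[z_-,z_+]$. This shows that $\Delta$ is continuous on $[a,\infty)$. As $t\to\infty$, we have $z_\pm/t\to1\pm i$ and $t^{-4}p(t\zeta)\to\zeta^4+4$. Therefore
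$$t^{-3}\Delta(t)\longrightarrow\int_{-1}^1\operatorname{Re}\sqrt{(1+is)^4+4}\;ds>0,$$
because $(1+is)^4+4=(1-s^2)(5-s^2+4is)$ has positive real part for $|s|<1$.

If $K\le K^*$, take $t=a$. If $K>K^*$, the intermediate value theorem gives $t>a$ with $\Delta(t)=0$, and we take this $t$. (This equation is the Boutroux condition of [B].) In all cases $\Delta:=\Delta(t)\ge0$.

### Step 3. The arcs

By (4) and monotonicity, $u$ has exactly one zero $x+i\eta(x)$ on each vertical segment across $\Sigma$. The function $\eta$ is bounded and has a closed graph, so it is continuous. By (4), $\eta(x)=t$ exactly when $|x|=x_+$, and $\eta(x)=-t$ exactly when $\Delta=0$ and $|x|=x_-$. Elsewhere $\eta$ is real analytic by the implicit function theorem. Define
$$\gamma=\{x+i\eta(x):x_-\le|x|\le x_+\}.$$

**(a)** If $K<K^*$, then $x_-=0$ and $\Delta>0$. So $\gamma$ is one analytic arc.

**(b)** If $K=K^*$, then $x_-=0$ and $\Delta=0$. So $\gamma$ is one arc, passing through the double zero $-ia$ of $p$. Near this point, the formula for $q$ in Step 2 gives
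$$u(z)=\tfrac12\sqrt{b^2+4a^2}\,\bigl((y+a)^2-x^2\bigr)+O(|z+ia|^3).$$
Thus $\eta(x)=-a+|x|+O(x^2)$, and $\gamma$ has a right-angled corner on the imaginary axis.

**(c)** If $K>K^*$, then $x_->0$ and $\Delta=0$. So $\gamma$ consists of an analytic arc from $z_-$ to $z_+$ and its disjoint mirror image.

In each case the endpoints of $\gamma$ are exactly the zeros of $p$ of odd order.

### Step 4. Conditions (A) and (B)

Form $\Gamma$ by adding to $\gamma$ the half-lines $\{x+it:|x|>x_+\}$ and, in case (c), the segment $\{x-it:|x|<x_-\}$. Orient it from left to right.

In $\Sigma\setminus\gamma$ we have $F=\pm iq$, and we must determine the signs. For large $|x|$ we have $q\sim z^2$, so $F=-iq$. This persists on the half-lines and just below $\gamma$, since those points can be joined to infinity in $\Sigma\setminus\gamma$ avoiding the zeros of $p$. Hence $F_+=-F_-=iq$ on $\gamma$.

In case (c), the imaginary axis misses $\gamma$, and on it $p>0$ and $F(iy)\sim iy^2$. So $F=i\sqrt p$ on that axis, and therefore $F=iq$ on the added segment.

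Taking $e=z_+$, we conclude that $w=u$ on the half-lines and $w=-u$ on the rest of $\Gamma$. Since $u=0$ on $\gamma$, (4) gives (A). On $\gamma$ the form $q\,dz=q\,(1+i\eta')\,dx$ is real, so
$$2\pi\,d\mu=q\,dz=(1+\eta'^2)\operatorname{Re}q\;dx\ge0.$$
This is (B).

It remains to move the ends of $\Gamma$ into the interiors of the sectors. For large $z$ with $t\le y\le|x|$,
$$\operatorname{Re}V=y\bigl(x^2-\tfrac13y^2-K\bigr)\ge t\bigl(\tfrac23x^2-K\bigr).$$
So $\operatorname{Re}\int^zF\,ds=\operatorname{Re}V-2\log|z|+O(1)$ tends to $+\infty$ in that region. Far enough out, we may therefore turn the half-lines into the directions $5\pi/6$ and $\pi/6$ without losing (A). Then $\Gamma\in\mathcal T_{2,1}$, and Lemma 3 proves Theorem 1. ∎

## 4. Proof of Theorem 2

### Step 1. The endpoints

For $b>0$ and real $c\ne0$, let $I$ be the segment joining the points $e_\pm=\pm b+ic$. Put $\zeta=z-ic$, and let $R=\sqrt{\zeta^2-b^2}$ be analytic off $I$ with $R\sim z$ at infinity. Multiplying $(\zeta+ic)^4$ by
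$$1/R=\zeta^{-1}+\tfrac12b^2\zeta^{-3}+\tfrac38b^4\zeta^{-5}+\cdots$$
gives
$$\frac{z^4}R=h(\zeta)+\frac{8c^4-24b^2c^2+3b^4}{8\zeta}+\frac{ib^2c\,(3b^2-4c^2)}{2\zeta^2}+O(\zeta^{-3}),$$
where
$$h(\zeta)=\zeta^3+4ic\,\zeta^2+\bigl(\tfrac12b^2-6c^2\bigr)\zeta+2ic\,(b^2-2c^2).$$
Put $f=-ih(\zeta)R$ and $\beta=b^2/c^2$. Then
$$f(z)=-iz^4-2/z+O(z^{-2}),\tag{5}$$
provided that
$$3\beta^2-24\beta+8=0,\qquad\beta(3\beta-4)c^5=4.\tag{6}$$

The quadratic in (6) changes sign on $(7,8)$ and on $(\frac13,1)$. Each of its two roots determines $c$, and then $b$. Since $\cot^2(\arg e_+)=\beta$, the two solutions are located as follows.

* If $7<\beta<8$, then $c>0$ and $0<\arg e_+<\pi/6$. So $e_-\in S_3$ and $e_+\in S_1$.
* If $\frac13<\beta<1$, then $c<0$ and $-\pi/3<\arg e_+<-\pi/4$. So $e_-\in S_4$ and $e_+\in S_5$.

Fix either solution and let $D=f^2=-h(\zeta)^2(\zeta^2-b^2)$. Its zeros of odd order are exactly $e_\pm$, and (5) is condition (2).

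### Step 2. Monotonicity along rays

The function $R\,(zf'-4f)$ is a polynomial, because $RR'=\zeta$. By (5) it tends to $10$ at infinity, so it equals $10$. In other words,
$$(zf)'=5f+10/R.\tag{7}$$
This is a complex version of the scaling relation behind the Ullman distribution for homogeneous fields on the real line; compare [ST, Section IV.5] and [BR].

Let $g=\log|(\zeta+R)/b|$ be the Green function of the complement of $I$. It is continuous, zero on $I$ and positive elsewhere, and $dg=\operatorname{Re}(dz/R)$. Define
$$u=\tfrac15\operatorname{Re}(zf)-2g\qquad\text{on }\mathbb C\setminus I.$$
Then $u\to0$ at $e_\pm$, and (7) gives $du=\operatorname{Re}(f\,dz)$. In polar coordinates it follows that $ru_r=\operatorname{Re}(zf)=5u+10g$, that is,
$$\frac{\partial}{\partial r}\bigl(r^{-5}u\bigr)=10\,r^{-6}g>0\qquad\text{off }I\cup\{0\}.\tag{8}$$

### Step 3. The arc

Let $T$ be the closed triangle with vertices $0,e_-,e_+$. Extend $u$ continuously to the side $I$ from within $T$. At the opposite vertex, $u(0)=-2g(0)<0$.

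At $z=x+ic\in I$, the boundary value of $R$ from within $T$ is $-i\operatorname{sgn}(c)\sqrt{b^2-x^2}$. Also, by the first equation in (6),
$$\begin{aligned}\operatorname{Re}\bigl[(x+ic)h(x)\bigr]&=x^4+\bigl(\tfrac12b^2-10c^2\bigr)x^2+4c^4-2b^2c^2\\&=(x^2-b^2)\bigl(x^2+\tfrac32b^2-10c^2\bigr).\end{aligned}$$
Therefore
$$u(x+ic)=\tfrac15\operatorname{sgn}(c)\,(b^2-x^2)^{3/2}\bigl(x^2+\tfrac32b^2-10c^2\bigr).$$
The last factor is positive when $\beta>7$ and negative when $\beta<1$, so it has the sign of $c$. Hence $u>0$ on $I\setminus\{e_\pm\}$ in both cases.

By (8), $u$ has exactly one zero on each segment from $0$ to a point of $I$. On the two sides $[0,e_\pm]$ this zero is $e_\pm$. On every other segment it is an interior point of $T$, where
$$\operatorname{Re}(zf)=ru_r=10g>0.\tag{9}$$
The zero set is closed, so the zero depends continuously on the segment. These zeros thus form an arc $\gamma\subset T$ from $e_-$ to $e_+$. It is analytic by (9) and the implicit function theorem.

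### Step 4. Conditions (A) and (B)

Form $\Gamma$ by adding to $\gamma$ the two rays $\{se_\pm:s>1\}$. By Step 1, $\Gamma\in\mathcal T_{3,1}$ for the first solution of (6), and $\Gamma\in\mathcal T_{4,5}$ for the second.

By (9), $f$ has no zero on $\gamma\setminus\{e_\pm\}$. So $F_+=\pm f$ there with a fixed sign, and $w=\pm u=0$ on $\gamma$. The density of $\mu$ is then real, continuous and nonzero on this open arc, which gives (B).

Outside $T$ we have $F=f$, so $w=u$ on the two rays. There $u>0$, by (8) and $u(e_\pm)=0$. This gives (A), and Lemma 3 proves Theorem 2. ∎
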